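\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title{\bf Dimension-free stability of optimal transport on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

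\begin{abstract}
We establish stability estimates for optimal transport maps on $\RCD(K,\infty)$ probability spaces, with no bound on the dimension or the sectional curvature. If the source and one of the two targets have finite entropy, every Lipschitz function of the optimal map is stable in mean square with modulus $1/\log(1/W_1)$. The constant is dimension-free and the modulus is optimal. Between $L^p$ densities, Wasserstein geodesics depend H\"older continuously on the target, with dimension-free exponent and constant. The proof follows the overlap of two heat kernels along almost optimal curves.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background and Motivation}
For probability measures $\rho,\mu$ on a Polish metric space $(X,\d)$, the quadratic Monge problem is
\begin{equation}
\inf_{T_\sharp\rho=\mu}\int_X \d^2(x,T(x))\,\d\rho(x).\tag{MP}
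\end{equation}
Replacing maps by couplings gives Kantorovich's problem, whose value is $W_2^2(\rho,\mu)$. In terms of the Hopf--Lax formula $Q_t\varphi(y)=\inf_x\{\varphi(x)+\d^2(x,y)/2t\}$, its dual form \cite[Theorem 5.10]{Vil} reads
\begin{equation}\label{KD}
\frac12W_2^2(\rho,\mu)=\sup_{\varphi\in C_b(X)}\Big\{\int Q_1\varphi\,\d\mu-\int\varphi\,\d\rho\Big\}.\tag{KD}
\end{equation}
A unique optimal map $T_\mu$ exists for absolutely continuous $\rho$ in $\mathbb R^n$ (Brenier \cite{Bre}), on Riemannian manifolds (McCann \cite{McC}) and on $\RCD(K,N)$ spaces (Gigli--Rajala--Sturm \cite{GRS}). Rajala--Sturm \cite{RS} removed the dimension bound when $\mu$ is also absolutely continuous.

How much does $T_\mu$ change when $\mu$ is perturbed? In $\mathbb R^n$, after the work of Delalande--M\'erigot \cite{DM}, M\'erigot \cite{Mer} proved $\|T_\mu-T_\nu\|_{L^2(\rho)}\le CW_1^{1/4}(\mu,\nu)$ for bounded densities $\rho$ and compact supports. This is sharp by an example of Letrouit \cite{Let}, and was extended to other sources in \cite{For,WW}. Kitagawa--Letrouit--M\'erigot \cite{KLM} treated Riemannian manifolds and conjectured that such estimates survive under synthetic curvature bounds. Han--Zhu \cite{HZ,HZ2} proved this for Kantorovich potentials on $\RCD(K,N)$ spaces. For maps, their result \cite[Theorem 1.3]{HZ} requires an Alexandrov space.

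The constants in these estimates for maps depend on the dimension and on sectional curvature. The theorem of Rajala--Sturm needs neither. This suggests the question:
\begin{center}
\emph{does a lower Ricci bound alone make optimal transport maps quantitatively stable, uniformly in the dimension?}
\end{center}

\subsection{General Setting}
We give a positive answer in the following framework.

\paragraph{A. Metric measure spaces:} $(X,\d,\mm)$ is an $\RCD(K,\infty)$ space \cite{AGS14,AGMR} with full support. After rescaling the distance we take $K=-1$. Except in Theorem \ref{thm:N}, we assume $\mm(X)=1$. The class contains closed manifolds of any dimension with ${\rm Ric}\ge-1$ and normalized volume, as well as log-concave measures on Hilbert spaces. We write $P_h$ for the heat flow and $p^h_x=P_h\delta_x$.

\paragraph{B. Source and target measures:} We set $\Ent(f\mm)=\int f\log f\,\d\mm$, and $\Ent=+\infty$ on measures which are not absolutely continuous. If $\rho,\mu\in\cP_2(X)$ have finite entropy, the optimal plan and the Wasserstein geodesic $(\mu_t)$ from $\rho$ to $\mu$ are unique, and the plan is induced by a map $T_\mu$ \cite[Corollary 1.4]{RS}. We impose no regularity on the densities or their supports. Some condition on a target is natural: for Gaussian sources and atomic targets, Wang--Wang \cite{WW} showed that $\|T_\mu-T_\nu\|_{L^2(\rho)}$ has no dimension-free modulus.

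\paragraph{C. Observables:} As is usual in high-dimensional geometry \cite[Chapter $3\frac12$]{Gro}, we compare maps into $X$ through $1$-Lipschitz functions $F:X\to\mathbb R$. To estimate the distance itself we also use
\[
\omega_\mu(h)=\sup_{0<u\le h}\int_X W_2^2(\delta_y,p^u_y)\,\d\mu(y).
\]
This tends to $0$ with $h$ for every $\mu\in\cP_2(X)$. Indeed, the couplings $\d\mu(y)\,\d p^u_y(z)$ converge weakly to the diagonal one, and their marginals converge in $W_2$.

\subsection{Main Results}
Constants $c,C>0$ are universal unless their dependence is stated. In the main theorem the second target $\nu$ may be singular.

\begin{theorem}\label{thm:main}
Let $S\subset X$ be closed with ${\rm diam}(S)\le D$. Let $\rho,\mu,\nu\in\cP(S)$ satisfy $\Ent\rho,\Ent\mu\le H$ and $W_1(\mu,\nu)\le\eps\le\frac12$. There is $C=C(D,H)$ such that, for every optimal plan $\pi$ from $\rho$ to $\nu$ and every $1$-Lipschitz function $F$,
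\begin{align}
\int|F(T_\mu(x))-F(y)|^2\,\d\pi(x,y)&\le\frac{C}{\log(1/\eps)},\label{main1}\\
\int\d^2(T_\mu(x),y)\,\d\pi(x,y)&\le\frac{C}{\log(1/\eps)}+C\,\omega_\mu(\eps^c).\label{main2}
\end{align}
The modulus $1/\log(1/\eps)$ cannot be improved, even when $X$ is a square in $\mathbb R^2$ and $\Ent\nu\le H$.
\end{theorem}

On an $\RCD(-1,N)$ space, $\omega_\mu(h)\le3N(e^h-1)$ by \eqref{EKS} below. Thus the dimension enters \eqref{main2} only through a term of lower order.

\begin{corollary}
If $X$ is also $\RCD(-1,N)$, then, with the assumptions of Theorem \ref{thm:main},
\[
\int\d^2(T_\mu,T_\nu)\,\d\rho\le C(D,H)\Big(\frac1{\log(1/\eps)}+N\eps^c\Big).
\]
\end{corollary}

Theorem \ref{thm:main} comes from a quantitative form of the Rajala--Sturm theorem, which needs no bound on the supports.

\begin{theorem}\label{thm:plan}
Let $\rho,\mu\in\cP_2(X)$ satisfy $\Ent\rho,\Ent\mu\le H$ and $W_2(\rho,\mu)\le D$. Let $\pi$ be a coupling of $\rho$ and $\mu$ with $\int\d^2\,\d\pi\le W_2^2(\rho,\mu)+\eps$, where $0<\eps\le\frac12$. Then for every $1$-Lipschitz $F$,
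\[
\int\Big(\frac{F(T_\mu(x))-F(y)}{1+\d(x,T_\mu(x))+\d(x,y)}\Big)^2\d\pi(x,y)\le C\,\frac{1+H+D^2}{\log(1/\eps)}.
\]
\end{theorem}

Higher integrability gives better rates, and a H\"older rate before the final time.

\begin{theorem}\label{thm:Lp}
In Theorem \ref{thm:main}, suppose that the densities of $\rho$ and $\mu$ have $L^p(\mm)$ norm at most $A$, where $1<p<\infty$. Then \eqref{main1} and \eqref{main2} hold with $\exp(-c\sqrt{\log(1/\eps)})$ in place of $1/\log(1/\eps)$. If the density of $\nu$ obeys the same bound, the geodesics from $\rho$ to $\mu$ and to $\nu$ satisfy
\begin{equation}\label{geod}
W_2(\mu_t,\nu_t)\le C\,\eps^{\,c/\log\frac2{1-t}},\qquad 0\le t<1.
\end{equation}
Here $c=c(p)$ and $C=C(p,A,D)$.
\end{theorem}

In finite dimension both targets may be singular, and the exponent for $t<1$ is still independent of $N$. Let $T^t_\mu(x)$ be the position at time $t$ of the optimal geodesic starting at $x$ \cite[Theorem 1.1]{GRS}.

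\begin{theorem}\label{thm:N}
Let $X$ be $\RCD(-1,N)$ with $1\le N<\infty$ and $\mm$ possibly infinite. Let $S$ be closed with ${\rm diam}(S)\le D$, and let $\rho\in\cP(S)$ have an $L^p$ density, $1<p<\infty$. There are $c=c(p)$, a universal $C_0$, and $C=C(X,S,D,N,p,\rho)$ such that for all $\mu,\nu\in\cP(S)$ and $t<1$,
\[
\|\d(T^t_\mu,T^t_\nu)\|_{L^2(\rho)}\le C(1-t)^{-C_0(N+D^2)}\,W_1^{c}(\mu,\nu).
\]
In particular $\|\d(T_\mu,T_\nu)\|_{L^2(\rho)}\le CW_1^\alpha(\mu,\nu)$ with $\alpha=c/(1+C_0(N+D^2))$.
\end{theorem}

We do not know whether the term $\omega_\mu$ in \eqref{main2} is necessary, nor whether the rates in Theorems \ref{thm:Lp} and \ref{thm:N} are of optimal order.

\subsection{Strategy: heat kernels along almost optimal curves}
As in \cite{LN,Mer,For}, we show that a small duality gap forces a plan to be near the optimal map. So consider two almost optimal curves with the same initial point. We do not differentiate their distance. Instead we follow a heat time $h$ at which the heat kernels centred on them overlap.

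The Gibbs kernel of the heat kernel-regularized $c$-transform of \cite{HZ} carries both heat kernels forward along the curves, up to an error in relative entropy. The overlap therefore survives a short time step, at the price of multiplying $h$ by a constant. The error is controlled by the entropies of the marginals, which take the place of the dimension.

Near the source, this alone would let the curves separate at once. There the errors at different scales must all be paid from one total drop of entropy. This is proved along each fixed sequence of scales. The sequence followed by a given pair of curves is random, and a quantitative differentiation argument deals with that.

Propagating closeness along geodesics in short steps goes back to Colding--Naber \cite{CN} and Deng \cite{Den}, in finite dimension. Applying entropy inequalities to the exceptional part of a plan is an idea of \cite{RS}.

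\medskip
\noindent{\bf Organization.} Section \ref{sec2} shows that almost optimal curves stay together. Section \ref{sec3} deduces the theorems and gives the example for optimality. Appendix \ref{A} passes from fixed to random sequences of scales.

\section{Stability of almost optimal curves}\label{sec2}

\subsection{Heat kernel estimate}
Let $\KL(\alpha|\beta)$ be the relative entropy and $\|\alpha-\beta\|=\sup_U|\alpha(U)-\beta(U)|$. Put $h_+=(e^{2h}-1)/2$ and $h_-=e^{-2h}h_+$. All heat times in this section satisfy $h\le\frac1{10}$, so that
\[
0.9h\le h_-\le h\le e^h-1\le h_+\le1.11h.
\]
For $\alpha,\beta\in\cP_2(X)$, $x,y\in X$ and bounded Borel $u$, we have $\Ent P_h\alpha<\infty$ and
\begin{align}
W_2(P_h\alpha,P_h\beta)&\le e^hW_2(\alpha,\beta),\label{contr}\\
W_2^2(P_h\alpha,\beta)&\le e^hW_2^2(\alpha,\beta)+2(e^h-1)(\Ent\beta-\Ent P_h\alpha),\label{EVI}\\
P_hu(y)&\le\log P_he^u(x)+\d^2(x,y)/4h_-,\label{LH}\\
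W_2^2(\alpha,p^h_x)&\le4h_+\KL(\alpha|p^h_x).\label{T2}
\end{align}
The first two are the contraction property and the integrated evolution variational inequality \cite{AGS14,AGMR}. The third is the log-Harnack inequality \cite{AGS15}, \cite[Proposition 4.1]{Li}.

For the fourth, recall that $|\nabla P_vf|\le e^vP_v|\nabla f|$ \cite{Sav}. For a bounded Lipschitz $f$ with $\inf f>0$, the usual interpolation \cite[\S5.5]{BGL} and the Cauchy--Schwarz inequality give
\[
P_h(f\log f)-P_hf\log P_hf=\int_0^hP_v\frac{|\nabla P_{h-v}f|^2}{P_{h-v}f}\,\d v\le h_+P_h\frac{|\nabla f|^2}{f}.
\]
The inequality between the outer terms holds at every point, since $P_h$ maps bounded functions to continuous ones. It is a logarithmic Sobolev inequality for $p^h_x$. The Otto--Villani theorem in metric spaces \cite{GL} turns it into \eqref{T2}.

On $\RCD(-1,N)$ spaces we will also use
\begin{equation}\label{EKS}
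W_2^2(P_h\alpha,\beta)\le e^hW_2^2(\alpha,\beta)+3N(e^h-1).
\end{equation}
This follows from the space-time contraction estimates of \cite{EKS}, with one of the two times equal to zero.

Following \cite{GM}, put $\d_h(x,y)=W_2(p^h_x,p^h_y)$. This pseudo-distance is at most $e^h\d(x,y)$. We call $x,y$ \emph{$h$-close} if $\|p^h_x-p^h_y\|\le\frac12$. The property persists when $h$ increases. From now on, $\Lambda=100$.

\begin{lemma}\label{lem:close}
\begin{enumerate}
\item[(a)] $\|P_h\alpha-P_h\beta\|^2\le W_2^2(\alpha,\beta)/7h$.
\item[(b)] If $x,y$ are $h$-close, then $\d_h(x,y)\le4\sqrt h$.
\item[(c)] If $x,y$ are $h/\Lambda$-close, then $\|p^{h/2}_x-p^{h/2}_y\|\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate \eqref{LH} against an optimal plan and apply Jensen's inequality. By the variational formula for relative entropy, $\KL(P_h\beta|P_h\alpha)\le W_2^2(\alpha,\beta)/4h_-$. Pinsker's inequality gives (a).

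For (b), let $\alpha$ be the normalization of $p^h_x\wedge p^h_y$. Then $\alpha\le2p^h_x$ and $\alpha\le2p^h_y$. By \eqref{T2}, $\d_h(x,y)\le2\sqrt{4h_+\log2}\le4\sqrt h$.

For (c), apply (b) at time $0.01h$ and then (a) at time $0.49h$. This gives $\|p^{h/2}_x-p^{h/2}_y\|^2\le0.16/3.43<1/16$.
\end{proof}

\subsection{Heat kernel regularization}
\begin{lemma}\label{lem:kernel}
Let $\tau>0$, and let $f,g$ be bounded Borel functions with $g\le Q_\tau f$. For each $h$ there is a Markov kernel $\cK$ such that, for all $x,x'\in X$,
\[
\Delta(x,x'):=P_hf(x)-P_hg(x')+e^{2h}\frac{\d^2(x,x')}{2\tau}\ge0,\qquad
\KL\big(p^h_{x'}\,\big|\,p^{h/2}_x\cK\big)\le\frac\tau h\Delta(x,x').
\]
\end{lemma}

\begin{proof}
Put $a=h/2$ and $\lambda=\tau/2a_+\le\tau/h$. Define the Gibbs kernel
\[
\cK_z=\frac{e^{\lambda g}\,p^a_z}{P_ae^{\lambda g}(z)}.
\]
Since $g\le Q_\tau f$, we have $\int g\,\d\cK_z\le P_af(z)+W_2^2(\cK_z,p^a_z)/2\tau$. As in \cite{BG}, \eqref{T2} then yields
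\[
\log P_ae^{\lambda g}(z)=\lambda\int g\,\d\cK_z-\KL(\cK_z|p^a_z)\le\lambda P_af(z).
\]
For bounded Borel $u$, apply \eqref{LH} to $u+\lambda g$ to get
\[
P_a(u+\lambda g)(z')\le\log\int e^u\,\d\cK_z+\lambda P_af(z)+\frac{\d^2(z,z')}{4a_-}.
\]
Integrate against an optimal plan between $p^a_x$ and $p^a_{x'}$. Using \eqref{contr}, Jensen's inequality and $e^{2a}/4a_-=\lambda e^{2h}/2\tau$, we obtain
\[
\int u\,\d p^h_{x'}\le\log\int e^u\,\d(p^a_x\cK)+\lambda\Delta(x,x').
\]
The choice $u=0$ shows $\Delta\ge0$. The supremum over $u$ gives the entropy bound.
\end{proof}

Fix a bounded Borel function $\varphi$, and let $\varphi_0=\varphi$ and $\varphi_t=Q_t\varphi$. The triangle inequality gives $\varphi_t\le Q_{t-s}\varphi_s$ for $0\le s<t$. For a curve $\gamma:[0,1]\to X$ with Lipschitz constant $\ell(\gamma)<\infty$, define
\begin{align*}
G(\gamma)&=\varphi(\gamma_0)+\tfrac12\ell(\gamma)^2-\varphi_1(\gamma_1)\ge0,\\
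b_\gamma(t,h)&=\frac1h\Big(P_h\varphi_t(\gamma_t)-\varphi(\gamma_0)-\tfrac12e^{2h}\,t\,\ell(\gamma)^2\Big),\qquad 0<t<1.
\end{align*}
The first quantity is the duality gap of $\gamma$. The second plays the role of the Laplacian of $\varphi_t$ at $\gamma_t$, seen at scale $\sqrt h$. For a pair of curves we write $b=b_\gamma+b_\eta$.

\begin{proposition}\label{prop:step}
The function $b_\gamma(\cdot,h)$ is nonincreasing. If $0<s<t<1$, the points $\gamma_s,\eta_s$ are $h/\Lambda$-close, and
\[
(t-s)\big(b(s,h)-b(t,h)\big)\le\frac1{16},
\]
then $\gamma_t,\eta_t$ are $h$-close.
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:kernel} with $f=\varphi_s$, $g=\varphi_t$ and $\tau=t-s$. It gives
\[
0\le\Delta(\gamma_s,\gamma_t)\le h\big(b_\gamma(s,h)-b_\gamma(t,h)\big),
\]
and likewise for $\eta$. The kernel $\cK$ is the same for both curves and contracts total variation. By Pinsker's inequality and Lemma \ref{lem:close}(c),
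\[
\|p^h_{\gamma_t}-p^h_{\eta_t}\|\le\|p^{h/2}_{\gamma_s}-p^{h/2}_{\eta_s}\|+\sqrt{(t-s)(b(s,h)-b(t,h))}\le\frac12.\qedhere
\]
\end{proof}

\subsection{Entropy estimate}
Fix an integer $n\ge1$ and a number $L\in[1,n]$. Let $\bQ$ be a measure of mass at most $1$ on pairs of Lipschitz curves $(\gamma,\eta)$, subject to the following conditions.
\begin{enumerate}
\item[(H1)] Almost everywhere, $\gamma_0=\eta_0$, and both curves have $\ell^2\le L$ and $G\le\Lambda^{-7n}$.
\item[(H2)] The images of $\bQ$ under $\gamma_0$, $\gamma_1$, $\eta_1$ have finite second moments and are bounded by $e^L\mm$.
\end{enumerate}
Given an event $U$ with $\bQ(U)>0$, a bar denotes the mean under $\bQ(\cdot|U)$, and
\[
\Theta=L+\log\frac1{\bQ(U)}.
\]
Let $\sigma_t$ be the law of $\gamma_t$ under $\bQ(\cdot|U)$ and let $\cE(t,h)=\Ent P_h\sigma_t\ge0$. By (H2), $\Ent\sigma_0,\Ent\sigma_1\le\Theta$. The next two lemmas hold equally for $\eta$.

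\begin{lemma}\label{lem:ent}
Let $h\ge\Lambda^{-7n}$ and $0<t<1$. Then
\begin{equation}\label{twosided}
-\frac{4\Theta}{1-t}\le\bar b_\gamma(t,h)\le\frac{2\Theta}t.
\end{equation}
Moreover, for $0<s<t$ and $0<h'<h$,
\begin{equation}\label{drop}
h\,\bar b_\gamma(t,h)-h'\,\bar b_\gamma(s,h')\le\frac{e^{h-h'}-1}{t-s}\big(\cE(s,h')-\cE(t,h)\big).
\end{equation}
This also holds for $s=h'=0$, with the second term on the left omitted.
\end{lemma}

\begin{proof}
Since $\varphi_t\le Q_{t-s}\varphi_s$,
\[
\int\varphi_t\,\d P_h\sigma_t\le\int\varphi_s\,\d P_{h'}\sigma_s+\frac{W_2^2(P_h\sigma_t,P_{h'}\sigma_s)}{2(t-s)}.
\]
By \eqref{EVI} at time $h-h'$ and \eqref{contr},
\[
W_2^2(P_h\sigma_t,P_{h'}\sigma_s)\le e^{h+h'}(t-s)^2\,\overline{\ell^2}+2(e^{h-h'}-1)\big(\cE(s,h')-\cE(t,h)\big).
\]
As $e^{h+h'}(t-s)+e^{2h'}s\le e^{2h}t$, this proves \eqref{drop}. The case $s=h'=0$ gives the upper bound in \eqref{twosided}.

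For the lower bound, use $\varphi_1\le Q_{1-t}\varphi_t$ and \eqref{EVI} with $\alpha=\sigma_t$, $\beta=\sigma_1$:
\[
\int\varphi_t\,\d P_h\sigma_t\ge\int\varphi_1\,\d\sigma_1-\frac{e^h(1-t)}2\,\overline{\ell^2}-\frac{(e^h-1)\Theta}{1-t}.
\]
Substituting the definition of $G$, we find
\[
h\,\bar b_\gamma(t,h)\ge-\bar G-h_+\overline{\ell^2}-\frac{(e^h-1)\Theta}{1-t}.
\]
Now $\bar G\le h$, $\overline{\ell^2}\le\Theta$ and $\Theta\ge1$, so the claim follows.
\end{proof}

The right side of \eqref{drop} telescopes. If $h$ grows faster than $t$, the sum of the errors is no larger in order than the bound on one of them.

\begin{lemma}\label{lem:chain}
Let $t_i=\frac12\Lambda^{4(i-n)}$. Let $h_0,\dots,h_{n-1}\in[\Lambda^{-7n},\frac1{10}]$ satisfy $h_{i+1}\ge\Lambda^5h_i$. Then
\[
\sum_{i=0}^{n-1}t_i\Big(\bar b_\gamma(t_i,h_i)-\bar b_\gamma(\tfrac12,h_i)\Big)\le10\,\Theta.
\]
\end{lemma}

\begin{proof}
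Define, for $0\le i<n$,
\[
y_i=h_i\big(\bar b_\gamma(t_i,h_i)+8\Theta\big),\qquad a_i=\frac{t_i-t_{i-1}}{e^{h_i-h_{i-1}}-1},
\]
with the conventions $t_{-1}=h_{-1}=y_{-1}=a_n=0$. By \eqref{twosided}, $y_i\ge0$. By \eqref{drop},
\[
a_i(y_i-y_{i-1})\le\cE(t_{i-1},h_{i-1})-\cE(t_i,h_i)+8\Theta(t_i-t_{i-1}).
\]
Summation by parts gives $\sum_i(a_i-a_{i+1})y_i\le\Theta+4\Theta$. Each $a_i$ lies between $0.8\,t_i/h_i$ and $1.1\,t_i/h_i$, and $t_i/h_i$ decreases by a factor of at least $\Lambda$ at each step. Hence $a_i-a_{i+1}\ge t_i/2h_i$, and
\[
\sum_it_i\big(\bar b_\gamma(t_i,h_i)+8\Theta\big)\le10\,\Theta.
\]
Finally, $-\bar b_\gamma(\frac12,h_i)\le8\Theta$ by \eqref{twosided}.
\end{proof}

\subsection{Estimate near the source}
Let $n_0$ be the even integer given by Lemma \ref{lem:random} for $\kappa=1/(320\Lambda^4)$. From now on $n$ is a positive multiple of $n_0$.

\begin{proposition}\label{prop:source}
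Assume (H1) and (H2). Outside a set of $\bQ$-measure at most $Ce^{L-cn}$, the points $\gamma_t,\eta_t$ are $\Lambda^{-n}$-close for all $t\le\frac12$.
\end{proposition}

\begin{proof}
Take $t_0,\dots,t_n=\frac12$ as in Lemma \ref{lem:chain}, and put $h(i,k)=\Lambda^{5i+k-7n}$. For $0\le i,k<n$ define
\[
\beta(i,k)=t_{i+1}\Big(b\big(t_i,h(i,k+1)\big)-b\big(\tfrac12,h(i,k+1)\big)\Big)\ge0.
\]
If $k_0\le\dots\le k_{n-1}$, Lemma \ref{lem:chain} applies to $h_i=h(i,k_i+1)$. So for every event $U$,
\begin{equation}\label{chainmean}
\sum_i\bar\beta(i,k_i)\le20\Lambda^4\Theta.
\end{equation}

Fix a pair of curves. For $t\le t_0$ we have $\d(\gamma_t,\eta_t)\le\sqrt n\,\Lambda^{-4n}$. By Lemma \ref{lem:close}(a), these points are $h(0,0)$-close. We now run a procedure on triples $(i,k,s)$ such that $t_i\le s<t_{i+1}$ and $\gamma_s,\eta_s$ are $h(i,k)$-close, starting from $(0,0,t_0)$.

Given $(i,k,s)$, put
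\[
s'=s+\frac{t_{i+1}}{16\beta(i,k)}\in(s,\infty].
\]
By Proposition \ref{prop:step}, including the monotonicity of $b$, the points $\gamma_t,\eta_t$ are $h(i,k+1)$-close for $s\le t\le\min\{s',t_{i+1}\}$.
\begin{itemize}
\item If $s'\ge t_{i+1}$, pass to $(i+1,k,t_{i+1})$. This is allowed because $h(i+1,k)\ge h(i,k+1)$.
\item If $s'<t_{i+1}$, set $\iota(k)=i$ and pass to $(i,k+1,s')$.
\end{itemize}
Stop when $i=n$ or $k=n$. In the first case the conclusion holds, since every heat time used is at most $\Lambda^{-n}$.

In the second case we have built a nondecreasing map $\iota$ from $\{0,\dots,n-1\}$ to itself. The steps with $\iota(k)=i$ fit inside $[t_i,t_{i+1}]$, so
\[
\sum_{k:\,\iota(k)=i}\frac1{\beta(i,k)}\le16\qquad\text{for every }i.
\]
By \eqref{chainmean}, Lemma \ref{lem:random} applies to $\beta/(20\Lambda^4)$. It bounds the measure of this case by $Ce^{L-cn}$.
\end{proof}

\subsection{Estimate near the target}
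\begin{lemma}\label{lem:target}
Let $B,J\ge1$ be integers with $m:=16B(J-1)<n$. Suppose that $\gamma_t,\eta_t$ are $\Lambda^{-n}$-close for $t\le\frac12$, and that
\[
Y_{j,k}:=2^{-j}\Big(b(\tfrac12,\Lambda^{k-n})-b(1-2^{-j},\Lambda^{k-n})\Big)\le B\qquad(2\le j\le J,\ 1\le k\le m).
\]
Then $\gamma_t,\eta_t$ are $\Lambda^{m-n}$-close for all $t\le1-2^{-J}$.
\end{lemma}

\begin{proof}
Cut each interval $[1-2^{1-j},1-2^{-j}]$, $2\le j\le J$, into $16B$ equal pieces. This makes $m$ pieces in all. On the $k$-th piece apply Proposition \ref{prop:step} with $h=\Lambda^{k-n}$. The piece has length $2^{-j}/16B$, and $b(\cdot,h)$ drops on it by at most $2^jB$.
\end{proof}

We can now remove the uniform bounds in (H1) and (H2).

\begin{theorem}\label{thm:curves}
Let $\bP$ be a probability measure on pairs of Lipschitz curves with $\gamma_0=\eta_0$ and $\bE[G(\gamma)+G(\eta)]\le\Lambda^{-8n}$. Suppose that the laws of $\gamma_0,\gamma_1,\eta_1$ belong to $\cP_2(X)$ and have densities $f_0,f_1,f_2$. Put $h=\Lambda^{-n/2}$ and
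\[
\Xi=1+\ell(\gamma)^2+\ell(\eta)^2+\log_+f_0(\gamma_0)+\log_+f_1(\gamma_1)+\log_+f_2(\eta_1).
\]
Then for every integer $1\le J\le\sqrt n$,
\[
\bP\Big(\sup_{t\le1-2^{-J}}\d_h(\gamma_t,\eta_t)>4\sqrt h\Big)\le\bP\big(\Xi>cn/J\big)+Ce^{-cn/J}.
\]
\end{theorem}

\begin{proof}
For $L\in[1,n]$, let $\bQ$ be the restriction of $\bP$ to the set where $\Xi\le L$ and $G(\gamma)+G(\eta)\le\Lambda^{-7n}$. It satisfies (H1) and (H2). The discarded mass is at most $\bP(\Xi>L)+\Lambda^{-n}$.

Let $B=\lfloor n/32J\rfloor$. If $B=0$ the estimate is trivial for large $C$, so assume $B\ge1$. By \eqref{twosided}, $\bar Y_{j,k}\le10\,\Theta$ for every event $U$. Choosing $U=\{Y_{j,k}>B\}$ gives $\bQ(U)\le e^{L-B/10}$.

Combine Proposition \ref{prop:source}, Lemma \ref{lem:target} and Lemma \ref{lem:close}(b), noting that $m\le n/2$. They show that the event in the statement has $\bQ$-measure at most
\[
Ce^{L-cn}+nJe^{L-B/10}\le C'e^{L-c'n/J},
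\]
with $c'\le1$. Here we used $nJ\le(n/J)^3$. Take $L=c'n/2J$. If this number is less than $1$ there is nothing to prove, because $\Xi\ge1$.
\end{proof}

\section{Stability of optimal transport maps}\label{sec3}

\paragraph{Lifting plans to curves.}
\begin{proof}[Proof of Theorem \ref{thm:plan}]
The integrand is at most $1$, so we may assume that $\eps$ is below a universal constant. Choose $\varphi$ attaining the supremum in \eqref{KD} up to $\eps$.

Let $(x,y)$ have law $\pi$. Join $x$ to $T_\mu(x)$ by a curve $\gamma$ and $x$ to $y$ by a curve $\eta$, each with $\ell^2$ exceeding the squared distance between its ends by at most $\eps$. Since $X$ is a length space, von Neumann's selection theorem allows a measurable choice. Then $\bE[G(\gamma)+G(\eta)]\le4\eps$.

Let $n$ be the largest multiple of $n_0$ with $\Lambda^{-8n}\ge4\eps$. Then $n$ is comparable to $\log(1/\eps)$, and $h=\Lambda^{-n/2}\le\eps^c$. Put $H'=1+H+D^2$. Since $\int f\log_+f\,\d\mm\le\Ent(f\mm)+1$, we have $\bE\,\Xi\le CH'$.

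Write
\[
r=1+\d(x,T_\mu(x))+\d(x,y),\qquad Z=\d_h(\gamma_1,\eta_1)/r\le2.
\]
Let $1\le J\le\sqrt n$. Outside the event in Theorem \ref{thm:curves},
\[
\d_h(\gamma_1,\eta_1)\le4\sqrt h+e^h2^{-J}\big(\ell(\gamma)+\ell(\eta)\big)\le C2^{-J}r.
\]
Hence
\begin{equation}\label{tail}
\bP(Z>C2^{-J})\le\bP(\Xi>cn/J)+Ce^{-cn/J}\le CH'J/n.
\end{equation}
Summing over dyadic values of $Z$, we obtain
\begin{equation}\label{Z}
\bE Z^2\le C4^{-\sqrt n}+C\sum_{J\ge1}4^{-J}\frac{H'J}n\le\frac{CH'}{\log(1/\eps)}.
\end{equation}

By truncation and dominated convergence we may assume that $F$ is bounded. Put $u=\min\{1,|F-P_hF|\}$. We have $|P_hF(z)-P_hF(z')|\le\d_h(z,z')$ for all $z,z'$, and $|F(\gamma_1)-F(\eta_1)|\le r$. Therefore
\begin{equation}\label{obs}
|F(\gamma_1)-F(\eta_1)|/r\le Z+u(\gamma_1)+u(\eta_1).
\end{equation}
The spectral theorem gives $\int u^2\,\d\mm\le h\int|\nabla F|^2\,\d\mm\le h$. With $\lambda=\log(1/h)$, the variational formula for entropy yields
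\[
\lambda\int u^2\,\d\mu\le H+\log\int e^{\lambda u^2}\d\mm\le H+\log(1+e^\lambda h)=H+\log2.
\]
Both $\gamma_1$ and $\eta_1$ have law $\mu$, so \eqref{Z} and \eqref{obs} complete the proof.
\end{proof}

\paragraph{Proof of the stability estimates.}
In the next three proofs $\eps$ may be taken small, by enlarging $C$. We use that $\d^2(x,\cdot)$ is $2D$-Lipschitz on $S$ for $x\in S$. In particular,
\begin{equation}\label{cost}
|W_2^2(\rho,\mu)-W_2^2(\rho,\nu)|\le2DW_1(\mu,\nu).
\end{equation}

\begin{proof}[Proof of \eqref{main1} and \eqref{main2}]
By gluing, take $(x,y,y')$ such that $(x,y)$ has law $\pi$ and $(y,y')$ is a $W_1$-optimal coupling of $\nu$ and $\mu$. Then $\bE\,\d^2(y,y')\le D\eps$. By \eqref{cost}, the pair $(x,y')$ couples $\rho$ and $\mu$ with cost at most
\[
W_2^2(\rho,\mu)+4D\eps\le W_2^2(\rho,\mu)+\sqrt\eps.
\]
Apply Theorem \ref{thm:plan} to this coupling, for which $r\le1+2D$. This gives \eqref{main1}.

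For any $z,z'$ we have $\d(z,z')\le W_2(\delta_z,p^h_z)+\d_h(z,z')+W_2(p^h_{z'},\delta_{z'})$. Hence
\begin{equation}\label{strong}
\bE\,\d^2(T_\mu(x),y')\le3(1+2D)^2\,\bE Z^2+6\,\omega_\mu(h),
\end{equation}
and \eqref{Z} gives \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
If $\|f\|_{L^p}\le A$, the set $\{f>e^L\}$ has $f\mm$-measure at most $A^pe^{-(p-1)L}$. The curves have bounded length, so
\begin{equation}\label{Xi}
\bP(\Xi>L)\le C(p,A,D)\,e^{-(p-1)L/3}.
\end{equation}
The first inequality in \eqref{tail}, with $J=\lfloor\sqrt n\rfloor$, now gives $\bE Z^2\le Ce^{-c\sqrt n}$. H\"older's inequality gives $\int u^2\,\d\mu\le Ah^{1-1/p}$. Inserting these bounds in \eqref{obs} and \eqref{strong} proves the first assertion.

For \eqref{geod}, let $\gamma,\eta$ be distributed according to the optimal geodesic plans from $\rho$ to $\mu$ and to $\nu$, with $\gamma_0=\eta_0$. Choose $\varphi$ attaining \eqref{KD} up to $\eps$, and redefine it as a large constant outside $S$. This does not decrease $\varphi_1$ on $S$, and makes it $D$-Lipschitz there. By \eqref{cost},
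\begin{equation}\label{gap}
\bE[G(\gamma)+G(\eta)]\le2\eps+2D\eps\le\sqrt\eps.
\end{equation}
Let $n$ be the largest multiple of $n_0$ with $\Lambda^{-8n}\ge\sqrt\eps$. Let $h=\Lambda^{-n/2}$, and let $J\ge1$ be the least integer with $t\le1-2^{-J}$.

Suppose that $J\le\sqrt n$. Theorem \ref{thm:curves} and \eqref{Xi} give
\[
W_2^2(P_h\mu_t,P_h\nu_t)\le\bE\,\d_h^2(\gamma_t,\eta_t)\le Ce^{-cn/J}.
\]
By $(-1)$-convexity of the entropy, $\Ent\mu_t,\Ent\nu_t\le C$. So \eqref{EVI} gives $W_2^2(P_h\mu_t,\mu_t)\le Ch$, and likewise for $\nu_t$. Thus $W_2(\mu_t,\nu_t)\le Ce^{-cn/J}$, which is \eqref{geod}.

If $J>\sqrt n$, then $1-t\le2^{1-n/J}$. The same bound then follows from $W_2(\mu_t,\nu_t)\le2D(1-t)+\sqrt{D\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Fix $o\in S$. By the Bishop--Gromov inequality, $V=\int e^{-\d^2(o,\cdot)}\d\mm$ is finite, and $\Ent\alpha\ge-\log V-\int\d^2(o,\cdot)\,\d\alpha$ for $\alpha\in\cP_2(X)$. In view of \eqref{EKS}, we can multiply $\mm$ by a constant so that $\Ent P_h\alpha\ge0$ whenever $h\le\frac1{10}$ and $\alpha$ is concentrated within distance $D$ of $S$. This is all that Section \ref{sec2} needs from the condition $\mm(X)=1$.

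The bounds on $\gamma_1,\eta_1$ in (H2) were used only for the lower bound in \eqref{twosided}, through \eqref{EVI}. If $L\ge2N$, \eqref{EKS} does the same job. So Proposition \ref{prop:source} holds without those bounds.

Let $\eps=W_1(\mu,\nu)>0$, let $\gamma_t=T^t_\mu(x)$ and $\eta_t=T^t_\nu(x)$ with $x$ of law $\rho$, and choose $\varphi$ and $n$ as around \eqref{gap}. Take $L=c_1n$ with $c_1$ small and universal. For small $\eps$ this exceeds $2N+D^2$. Restrict to the pairs with $G(\gamma)+G(\eta)\le\Lambda^{-7n}$ for which the density of $\rho$ at $x$ is at most $e^L$. By Proposition \ref{prop:source}, outside a set of probability $Ce^{-c(p)n}$ the gaps are at most $\Lambda^{-7n}$ and $\gamma_t,\eta_t$ are $\Lambda^{-n}$-close for $t\le\frac12$.

For such a pair, repeat the proof of \eqref{twosided} with $\sigma_t=\delta_{\gamma_t}$ or $\delta_{\eta_t}$, using \eqref{EKS} instead of \eqref{EVI} at both ends. It gives \eqref{twosided} for each individual curve, with $\Theta=2N+D^2$. So Lemma \ref{lem:target} applies with $B=\lceil10\,\Theta\rceil$.

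Let $J\ge1$ be least with $t\le1-2^{-J}$, and put $h=\Lambda^{16B(J-1)-n}$. If $h<1$, then Lemma \ref{lem:close}(b) and \eqref{EKS} give
\[
\d(\gamma_t,\eta_t)\le4\sqrt h+2\sqrt{3N(e^h-1)}\le C\sqrt h.
\]
If $h\ge1$, the bound $C\sqrt h$ is trivial. Since $2^{J-1}\le1/(1-t)$, the first assertion follows. For the second, use $\d(\gamma_1,\eta_1)\le\d(\gamma_t,\eta_t)+2D(1-t)$ with $1-t=\eps^\alpha$.
\end{proof}

\paragraph{Optimality of the modulus.}
It remains to prove the last sentence of Theorem \ref{thm:main}. Let $X=[-3,3]^2$ with normalized Lebesgue measure, an $\RCD(0,2)$ space. Fix a nonzero $v\in C_c^\infty(-1,1)$. For small $a,\delta>0$ define
\[
\psi^\pm(x)=\frac{|x|^2}2+\sqrt{\delta^2+x_1^2}\pm a\,\delta\,v\Big(\frac{x_1}\delta\Big)\sin\frac{x_2}{\sqrt\delta},\qquad T^\pm=\nabla\psi^\pm.
\]
Where $|x_1|\le\delta$, conjugating $D^2\psi^\pm-\frac12I$ by ${\rm diag}(\sqrt\delta,1)$ gives a matrix which is at least ${\rm diag}(2^{-3/2},\frac12)-O(a)$. Elsewhere the last term of $\psi^\pm$ vanishes. So we can fix $a$, independently of $\delta$, such that $D^2\psi^\pm\ge\frac12I$ and $T^\pm([-1,1]^2)\subset X$.

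Put $\theta=1/\log(1/\delta)$ and
\[
\rho=\big((1-\theta)\,{\rm Unif}[-1,1]+\theta\,{\rm Unif}[-\delta,\delta]\big)\otimes{\rm Unif}[-1,1],\qquad\mu=T^+_\sharp\rho,\quad\nu=T^-_\sharp\rho.
\]
The maps $T^\pm$ are optimal, being gradients of convex functions. Convexity of the entropy gives $\Ent\rho\le1+\log9$. Since $\det DT^\pm\ge\frac14$, we also have $\Ent\mu,\Ent\nu\le5$.

Let $e=(0,\pi\sqrt\delta)$. Then $T^-(x)=T^+(x+e)-e$, and $\rho$ differs from its translate by $e$ by $O(\sqrt\delta)$ in total variation. Hence $W_1(\mu,\nu)\le\eps:=C\sqrt\delta$. On the other hand, for $F(y)=y_1$,
\[
\int|F\circ T^+-F\circ T^-|^2\,\d\rho=4a^2\int v'\Big(\frac{x_1}\delta\Big)^2\sin^2\frac{x_2}{\sqrt\delta}\,\d\rho\ge c\,\theta\ge\frac{c'}{\log(1/\eps)}.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{appendices}
\section{Chain estimate: fixed to random}\label{A}
Write $[n]=\{0,\dots,n-1\}$. Given an array $\beta(i,k)$ indexed by $[n]^2$, a \emph{chain} is a sequence $k_0\le\dots\le k_{n-1}$ in $[n]$, and its \emph{sum} is $\sum_i\beta(i,k_i)$. There are too many chains for a direct union bound. We use instead that a monotone path is nearly piecewise linear at some bounded scale. Step 2 below is the familiar martingale proof of quantitative differentiation.

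\begin{lemma}\label{lem:random}
For every $\kappa>0$ there are an even integer $n_0$ and constants $c,C>0$ with the following property. Let $n$ be a positive multiple of $n_0$. Let $\bQ$ be a measure of mass at most $1$, and let $\beta(i,k)\ge0$ be measurable functions. Suppose that for every chain and every event $U$ with $\bQ(U)>0$, the mean of the sum of the chain under $\bQ(\cdot|U)$ is at most $L+\log(1/\bQ(U))$. Then, outside a set of measure $Ce^{L-cn}$, no nondecreasing map $\iota:[n]\to[n]$ satisfies
\begin{equation}\label{bad}
\sum_{k:\,\iota(k)=i}\frac1{\beta(i,k)}\le\frac1\kappa\qquad\text{for all }i\in[n].
\end{equation}
\end{lemma}

\begin{proof}
If $Y$ is an average of the sums of fixed chains, the hypothesis applied to $U=\{Y\ge\lambda\}$ gives
\begin{equation}\label{avg}
\bQ(Y\ge\lambda)\le e^{L-\lambda}.
\end{equation}
For $\iota$ satisfying \eqref{bad}, put $z_i=\#\iota^{-1}(i)$ and $g(i)=\sum_{j<i}z_j$. Then $\iota^{-1}(i)$ consists of the integers in $[g(i),g(i+1))$, and $\sum_iz_i=n$. By \eqref{bad}, $\beta(\iota(k),k)\ge\kappa$ for every $k$. Also, each nonempty $\iota^{-1}(i)$ contains some $k$ with $\beta(i,k)\ge\kappa z_i$.

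\medskip
{\bf Step 1: large jumps.} We claim that for each $\delta>0$ there is $R(\delta)\ge1$ such that, outside a set of measure $e^{L-\kappa\delta n/2}$, every such $\iota$ satisfies
\begin{equation}\label{UI}
\sum_{i:\,z_i>R(\delta)}z_i\le\delta n.
\end{equation}
Suppose that this fails with threshold $R$. For each $i$ with $z_i>R$, pick $k\in\iota^{-1}(i)$ with $\beta(i,k)\ge\kappa z_i$. These points increase in both coordinates, so they lie on a chain, and any chain through them has sum at least $\kappa\delta n$. The set of points is determined by two subsets of $[n]$ of size at most $n/R$. There are at most $(eR)^{2n/R}$ choices, which is at most $e^{\kappa\delta n/2}$ for large $R$. Fix one chain for each choice and apply \eqref{avg}. The claim follows.

Now choose, in this order, an integer $M\ge1$ with $\log(e(M+1))\le\kappa M/36$, and
\[
R_1=R(1/4),\qquad\delta=\frac1{12MR_1},\qquad R_2=R(\delta).
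\]
Choose a multiple $Q$ of $2M$ with $Q\ge R_2/\delta$, and an integer $q_0\ge R_2/\delta^2$. Put $n_0=Q^{q_0+1}$. We discard the two exceptional sets, so that \eqref{UI} holds for both $1/4$ and $\delta$.

\medskip
{\bf Step 2: a scale at which $g$ is nearly linear.} Split $z=z'+z''$, where $z'_i=z_i\mathbf 1_{z_i\le R_2}$. Let $\mathsf A_q$ be the operator of averaging over consecutive blocks of length $Q^q$ in $[n]$. The sequences $\mathsf A_qz'-\mathsf A_{q+1}z'$ are mutually orthogonal, and their squared $\ell^2$ norms add up to at most $\|z'\|_{\ell^2}^2\le R_2n$. So for some $q\in\{1,\dots,q_0\}$,
\[
\|\mathsf A_qz'-\mathsf A_{q+1}z'\|_{\ell^1}\le\sqrt n\,\sqrt{R_2n/q_0}\le\delta n.
\]
Put $W=Q^{q+1}$ and $w=W/M$. Then $w$ is an integer with $R_1\le w\le n_0$. Let $\tilde g$ interpolate $g$ linearly between the multiples of $W$. For a block $I$ of length $W$, put ${\rm dev}(I)=\max_I|g-\tilde g|$.

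The function $g-\tilde g$ consists of the partial sums of
\[
z-\mathsf A_{q+1}z=(z''-\mathsf A_{q+1}z'')+(z'-\mathsf A_qz')+(\mathsf A_qz'-\mathsf A_{q+1}z').
\]
Each of the three terms has sum zero on every block of length $W$. Bounding them in turn gives
\[
{\rm dev}(I)\le\sum_Iz''+R_2Q^q+\sum_I|\mathsf A_qz'-\mathsf A_{q+1}z'|.
\]
Thus $\sum_I{\rm dev}(I)\le3\delta n$. The blocks with ${\rm dev}(I)>w$ therefore have total length at most $3M\delta n=n/(4R_1)$.

Call $k$ \emph{good} if $z_{\iota(k)}\le R_1$ and the block containing $\iota(k)$ has ${\rm dev}\le w$. By \eqref{UI}, at most $n/4$ indices fail the first condition. Among the rest, at most $R_1\cdot n/(4R_1)$ fail the second. So at least $n/2$ indices are good. Each good $k$ satisfies $|k-\tilde g(\iota(k))|\le2w$.

\medskip
{\bf Step 3: counting.} Round the values $g(jW)$ down to multiples of $w$, interpolate linearly, and round down to integers. This gives a nondecreasing function $\hat g$ with $|\hat g-\tilde g|\le2w$. Consider the $8w+1$ chains $i\mapsto\hat g(i)+j$, $|j|\le4w$, truncated to take values in $[n]$. For each good $k$, the point $(\iota(k),k)$ lies on one of them. So the average of their sums is at least
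\[
\frac{\kappa n}{2(8w+1)}\ge\frac{\kappa n}{18w}.
\]
For a given $q$, the number of possible functions $\hat g$ is at most
\[
\binom{n/W+n/w}{n/W}\le\big(e(M+1)\big)^{n/W}\le e^{\kappa n/36w}.
\]
By \eqref{avg}, each $q$ contributes a set of measure at most $e^{L-\kappa n/36w}\le e^{L-\kappa n/36n_0}$. Summing over $q\le q_0$ and adding the two sets from Step 1 proves the lemma.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{AGS14} L. Ambrosio, N. Gigli, G. Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014).
\bibitem{AGS15} L. Ambrosio, N. Gigli, G. Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015).
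\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BG} S. Bobkov, F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999).
\bibitem{Bre} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991).
\bibitem{CN} T. Colding, A. Naber, Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications, \emph{Ann. of Math.} 176 (2012).
\bibitem{DM} A. Delalande, Q. M\'erigot, Quantitative stability of optimal transport maps under variations of the target measure, \emph{Duke Math. J.} 172 (2023).
\bibitem{Den} Q. Deng, H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching, arXiv:2009.07956.
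\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, \emph{Invent. Math.} 201 (2015).
\bibitem{For} W. Ford, Quantitative stability, coercivity and uniqueness of optimal transport plans, arXiv:2609.35574.
\bibitem{GL} N. Gigli, M. Ledoux, From log Sobolev to Talagrand: a quick proof, \emph{Discrete Contin. Dyn. Syst.} 33 (2013).
\bibitem{GM} N. Gigli, C. Mantegazza, A flow tangent to the Ricci flow via heat kernels and mass transport, \emph{Adv. Math.} 250 (2014).
\bibitem{GRS} N. Gigli, T. Rajala, K.-T. Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below, \emph{J. Geom. Anal.} 26 (2016).
\bibitem{Gro} M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.
\bibitem{HZ} B.-X. Han, Z.-N. Zhu, Stability of optimal transport on metric measure spaces, arXiv:2602.19175.
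\bibitem{HZ2} B.-X. Han, Z.-N. Zhu, Stability of Kantorovich potentials via heat kernel regularization, arXiv:2609.39213.
\bibitem{KLM} J. Kitagawa, C. Letrouit, Q. M\'erigot, Stability of optimal transport maps on Riemannian manifolds, arXiv:2504.05412.
\bibitem{Let} C. Letrouit, Unstable optimal transport maps, preprint, 2025.
\bibitem{Li} H. Li, Dimension free Harnack inequalities on $\RCD(K,\infty)$ spaces, \emph{J. Theoret. Probab.} 29 (2016).
\bibitem{LN} W. Li, R. Nochetto, Quantitative stability and error estimates for optimal transport plans, \emph{IMA J. Numer. Anal.} 41 (2021).
\bibitem{McC} R. McCann, Polar factorization of maps on Riemannian manifolds, \emph{Geom. Funct. Anal.} 11 (2001).
\bibitem{Mer} Q. M\'erigot, preprint on the sharp stability of Brenier maps, 2026; see the account in \cite[\S1.2]{For}.
\bibitem{RS} T. Rajala, K.-T. Sturm, Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces, \emph{Calc. Var. Partial Differential Equations} 50 (2014).
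\bibitem{Sav} G. Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{WW} S. Wang, X. Wang, Quantitative stability of optimal transport via regularization, arXiv:2610.09640.
\end{thebibliography}
\end{document}
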